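\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}

\begin{document}

\centerline{\Large Quasi-linear Stokes Phenomenon for the Second}
\centerline{\Large Painlev\'e Transcendent with an Unbounded Parameter}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the equation $y_{xx}=2y^3+xy-\alpha$, we compute the jump between the
solutions asymptotic to $\frac{\alpha}{x}\sum a_n(\alpha)x^{-3n}$, with
estimates uniform in the complex parameter $\alpha$. We deduce the asymptotics
of $a_n(\alpha)$ for $\alpha=O(n)$ and the limiting distribution of the zeros
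of these polynomials. The formula of Its and Kapaev breaks down when $\alpha$
is of order $\sqrt n$. For every $k$, the $k$-instanton term is the dominant
one on an open set of values of $\alpha/n$.
\end{abstract}

\section{Introduction}

A generic Painlev\'e function has poles in every direction near an irregular
singular point. Boutroux \cite{Bou} discovered exceptional solutions which have
no distant poles in a wide sector and are described there by a power series.
For the second Painlev\'e equation P2,
\begin{equation}\label{P2}
y_{xx}=2y^3+xy-\alpha,
\end{equation}
the decreasing series is
\begin{equation}\label{series}
\frac{\alpha}{x}\sum_{n\ge0}a_n(\alpha)x^{-3n},
\end{equation}
where $a_n$ is the even real polynomial of degree $2n$ defined by
\begin{equation}\label{rec}
a_0=1,\qquad
a_{n+1}=(3n+1)(3n+2)a_n-2\alpha^2\sum_{j+k+l=n}a_ja_ka_l .
\end{equation}
There are solutions $y_1$ and $y_3$ with the expansion (\ref{series}) in the
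sectors $-\frac\pi3<\arg x<\pi$ and $-\pi<\arg x<\frac\pi3$, respectively,
see \cite{Bou,JM,IK}. They are related by
\begin{equation}\label{rot}
y_1(x)=e^{-2\pi i/3}\,y_3(e^{-2\pi i/3}x).
\end{equation}

The exponentially small difference of these solutions is called the
quasi-linear Stokes phenomenon. Its and Kapaev \cite{IK} evaluated it by the
Riemann--Hilbert method, see also \cite[Chapter 11]{FIKN}. They proved that, for
fixed $\alpha\notin\frac12+\mathbb Z$ and $x\to\infty$ in a small sector
around the positive axis,
\begin{equation}\label{IKjump}
y_3-y_1=\frac{i}{\sqrt\pi}\,x^{-1/4}e^{-\frac23x^{3/2}}
\bigl(\sin\pi\alpha+o(1)\bigr).
\end{equation}
From this they derived the formula
\begin{equation}\label{IKcoef}
\alpha a_n(\alpha)=\pi^{-3/2}\bigl(\tfrac32\bigr)^{2n+\frac12}
\Gamma\bigl(2n+\tfrac12\bigr)\bigl(\sin\pi\alpha+o(1)\bigr),\qquad n\to\infty.
\end{equation}

Kapaev \cite{K1,K2} extended this analysis to P1 and to the increasing
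solutions of P2. Guo, Norbury, Yang and Zagier \cite{GNYZ} obtained
(\ref{IKcoef}) for $\alpha=\frac12$ by a different method, together with its
analog for the P2 hierarchy. The resurgent structure of the inhomogeneous
equation was studied by Vega \cite{V}, and its connection problem by Iorgov,
Lisovyy, Tamarin and Zhuravlov \cite{ILTZ}. In these asymptotic results, as in
the general transseries theory of Costin \cite{C}, the equation is fixed while
$x$ or $n$ grows.

The limit $\alpha\to\infty$ has its own literature. Its formal WKB theory is
due to Kawai and Takei \cite{KT}; see Kamimoto and Koike \cite{KK} for Borel
summability and Iwaki \cite{Iw} for the dependence on $\arg\alpha$. Buckingham
and Miller \cite{BM} and Bertola and Bothner \cite{BB} described the rational
solutions of large degree, and Schmidt and Buckingham \cite{SB} the generalized
Hastings--McLeod solutions. These works concern the solutions rather than the
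coefficients $a_n$. Bivariate asymptotics for some linear recurrences of large
genus enumeration were found in \cite{EFLW,BL}. We know of no asymptotic
formula for $a_n(\alpha)$ in which $n$ and $\alpha$ grow together. Such a
formula is needed to describe the polynomial $a_n$ as a whole, because
(\ref{IKcoef}) detects only $o(n)$ of its $2n$ zeros.

The present paper has two aims: (a)~to make (\ref{IKjump}) uniform in
$\alpha\in\mathbb C$, to all exponential orders, and (b)~to extend
(\ref{IKcoef}) to $|\alpha|\le Cn$ with arbitrary $C$. They are the subjects of
Theorems~\ref{Tjump} and~\ref{Tmain}. The latter represents $a_n(\alpha)$ as a
sum of explicit instanton terms, and it has three consequences. First,
(\ref{IKcoef}) acquires the factor $e^{2\alpha^2/(3n)}$ when $\alpha$ is of
order $\sqrt n$ (Theorem~\ref{Tone}). Second, the higher instanton terms,
which are negligible for fixed $\alpha$, each become dominant for suitable
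complex $\alpha/n$ (Theorem~\ref{Tcascade}). Third, the zeros of $a_n$ divided
by $n$ have an explicit limiting distribution, and the proportion of real zeros
tends to $\tau_c\approx0.31$ (Theorem~\ref{Tzeros}). In the part of the
$\alpha/n$-plane where no instanton term dominates, we determine only the
exponential growth rate of $a_n$, in the sense of $L^1_{\rm loc}$.

The only isomonodromic input is the constant in (\ref{IKjump}). From \cite{IK}
we also take the idea of expressing $a_n$ through the moments of the jump. Our
phase is the WKB phase of \cite{KT,Iw}, and the leading instanton coefficients
are summed as in Costin and Costin \cite{CC}. The main additional step is to
continue each instanton term, with uniform bounds, beyond the region where the
jump is small. Each term can then be integrated along its own contour. A
convexity property of the phase provides these contours for all $\alpha/n$.

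\section{Uniform normal form for P2}

In view of the symmetries $y_k(x,-\alpha)=-y_k(x,\alpha)$ and
$y_3(x,\alpha)=\overline{y_1(\bar x,\bar\alpha)}$, we assume that
\begin{equation}\label{beta}
\alpha=i\beta,\qquad \beta\ne0,\qquad 0\le\arg\beta\le\tfrac\pi2 .
\end{equation}
Let $y_0\sim\alpha/x$ be the decreasing root of $2y_0^3+xy_0=\alpha$, and let
$p^2=x+6y_0^2$. The phase $\frac23x^{3/2}$ will be replaced by
$\varphi=\int p\,dx$. All these quantities are elementary functions of
$w=-2iy_0/p$, and we begin with this parameterization.

\subsection{The phase function}

Put
\begin{equation}\label{omega}
\omega=\frac4{3w}+\frac{2w}{3(1+w^2)}+2\arctan w,\qquad
f=\log\frac{(2+3w^2)^3}{27w^2(1+w^2)^2},
\end{equation}
and $\Delta=2+3w^2+3w^4$. We have $d\omega/dw=-\frac43w^{-2}(1+w^2)^{-2}$.
Regarding $f$ as a function of $\omega$, we find
\begin{equation}\label{fprime}
f'=\frac{3w(1+w^2)}{2+3w^2},\qquad
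\frac2{f'}=\omega-2\arctan w,\qquad
f''=-\frac14(f')^2\Delta .
\end{equation}
Let $Q$ be the closed quadrant $\{\Re\omega\ge0,\ \Im\omega\le0\}$.

\begin{lemma}\label{Lphase}
{\rm i)} The function $\omega(w)$ has an odd inverse $w(\omega)$, holomorphic in
$\overline{\mathbb C}\setminus[-\pi,\pi]$, such that $w\sim4/(3\omega)$ at
infinity and $\Re w^2>-\frac37$. It continues analytically across $(-\pi,\pi)$
from either side, and $w\to\infty$ as $\omega\to\pm\pi$.

{\rm ii)} The function $\Re f$ is continuous in the $\omega$-plane and symmetric
about both axes. It vanishes at $\pm\pi$ and is strictly convex on $[-\pi,\pi]$.

{\rm iii)} There is a positive continuous function $m$ on $[0,\infty)$ such
that $f'$ maps $Q\setminus\{\pi\}$ homeomorphically onto
$$
\cB=\{b=b_1+ib_2\ne0:\ b_1\ge0,\ 0\le b_2\le m(b_1)\}.
$$
The ray $(\pi,\infty)$, the negative imaginary axis and the interval $[0,\pi)$
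go to the bottom, the left side and the top of $\cB$, respectively.
\end{lemma}

\begin{proof}
i) Let $Y=w^2$ range over $\Pi=\{\Re Y>-\frac37,\ \Im Y>0\}$, with $w$ in the
first quadrant. Then
\begin{equation}\label{omegaint}
\omega=\pi+\frac23\int_Y^\infty Z^{-3/2}(1+Z)^{-2}\,dZ .
\end{equation}
The positive axis is mapped onto $(\pi,\infty)$, and $[-\frac37,0)$ into the
imaginary axis. Near $Y=0$ we have $\omega\sim\frac43Y^{-1/2}$. On the ray
$Z=-\frac37+is$, $s>0$, the differential in (\ref{omegaint}) has argument
$$
-\pi-\Bigl(2\arctan\frac{7s}4-\frac32\arctan\frac{7s}3\Bigr).
$$
The expression in parentheses lies in $(0,\pi)$ by the concavity of $\arctan$,
so $\Im\omega>0$ on this side of $\Pi$. By the argument principle, $\omega$
takes in $\Pi$ each value of the open fourth quadrant exactly once, and no value
of the open third quadrant. Since $d\omega/dY\ne0$, the inverse extends
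analytically to $Q\setminus\{\pi\}$. The points $\omega=\pi,\infty$ correspond
to $Y=\infty,0$. Moreover, $w$ is real on $(\pi,\infty)$ and imaginary on the
imaginary axis. Schwarz reflection gives i), and all of ii) except the
convexity.

ii) We have $f''=-\frac94N$, where $N=Y(1+Y)^2\Delta/(2+3Y)^2$ and
$\Delta=2+3Y+3Y^2$. It suffices to show that
$$
\chi:=\arg N=\arg Y-2\arg\frac{Y+2/3}{Y+1}+\arg\Delta
$$
lies in $(\frac\pi2,\frac{3\pi}2)$ at all points of $\Pi$ where $\Im\omega=0$.

In the half-strip $\Pi\cap\{\Re Y\le0\}$, the function $\chi$ is bounded and
harmonic, and it equals $\pi$ on the base. On the sides $Y=\frac17(-3+is)$ and
$Y=is$, the sign of $\Re N$ is that of
$$
-74400+4034s^2+138s^4-72s^6\qquad\text{and}\qquad -s^2(4+33s^2+45s^4),
$$
respectively. Both polynomials are negative for $s>0$; for the first one,
consider $s^2\le10$ and $s^2\ge10$ separately. As $s\to0$, the values of $\chi$
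on the two sides tend to $\pi$ and $\frac\pi2$. Hence
$\chi\in(\frac\pi2,\frac{3\pi}2)$ on the sides and, by the maximum principle,
in the half-strip.

Now let $\Re Y>0$. If $\arg Y\le\frac{2\pi}5$, integrate in (\ref{omegaint})
radially. If $\arg Y>\frac{2\pi}5$ and $\arg(1+Y)\le\frac\pi4$, integrate in the
direction $e^{i\pi/4}$. In both cases the argument of the differential stays in
$(-\pi,0)$, so $\Im\omega<0$. Thus $\Im\omega=0$ implies
\begin{equation}\label{argY}
\arg Y>\tfrac{2\pi}5,\qquad \arg(1+Y)>\tfrac\pi4 .
\end{equation}
Both $\Delta$ and $\Delta/(1+Y)=3Y+2/(1+Y)$ lie in the upper half-plane, whence
$\frac\pi4<\arg\Delta<\pi$. Also,
$0<\arg\frac{Y+2/3}{Y+1}<\arcsin\frac15<\frac\pi{15}$. Therefore
$\frac{31\pi}{60}<\chi<\frac{3\pi}2$.

iii) By (\ref{fprime}), $\Im f'\ge0$ in $Q$, with strict inequality on
$[0,\pi)$. On this interval, $\Re f'$ increases from $0$ to $\infty$ by ii) and
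the relation $f'\sim w$ at $w=\infty$. On $(\pi,\infty)$, $f'$ is real and
$f''<0$. On the negative imaginary axis, $f'$ is imaginary and $f''>0$. Since
$f'(\infty)=0$, the function $f'$ maps the boundary of $Q$ in the Riemann sphere
homeomorphically onto that of a set of the form $\cB$. The argument principle
completes the proof.
\end{proof}

\subsection{The jump of the decreasing solutions}

For $\varphi\notin[-\pi\beta,\pi\beta]$, let $\omega=\varphi/\beta$,
$w=w(\omega)$, and define
\begin{equation}\label{param}
p^3=\frac{2\beta}{w(1+w^2)},\quad
x=p^2\Bigl(1+\frac32w^2\Bigr),\quad
y_0=\frac{iwp}2,\quad \sigma=p^{-3/2}.
\end{equation}
The ratio $p^3/\varphi$ depends only on $\omega$, and it is holomorphic and
zero-free in $\overline{\mathbb C}\setminus[-\pi,\pi]$. Hence the condition
$p\sim(\frac32\varphi)^{1/3}$ fixes all branches once $\arg\varphi$ is chosen.
From (\ref{omega}) and (\ref{fprime}) we obtain $2y_0^3+xy_0=\alpha$,
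$p^2=x+6y_0^2$, $d\varphi=p\,dx$, and
\begin{equation}\label{xphi}
x^3=Xe^{f(\omega)},\quad X=\frac{27}2\beta^2,\qquad
\varphi=\frac23x^{3/2}-2\alpha^2x^{-3/2}+\cdots .
\end{equation}
The rotation $\varphi\mapsto e^{-i\pi}\varphi$ corresponds to
$x\mapsto e^{-2\pi i/3}x$.

The substitution $y=y_0+p^{-1/2}W$ transforms (\ref{P2}) into
\begin{equation}\label{normal}
W_{\varphi\varphi}-W=-F+AW+3i\sigma wW^2+2\sigma^2W^3,
\end{equation}
where $A=p^{-1/2}(p^{1/2})_{\varphi\varphi}$ and $F=\sigma\,(y_0)_{xx}$. The
products $\varphi^2A$ and $\varphi F/\sigma$ also depend only on $\omega$ and
are holomorphic in $\overline{\mathbb C}\setminus[-\pi,\pi]$.

Given $0<\eta\le1$ and $K\ge1$, put $r=\eta|\beta|+K$ and introduce the convex
set
$$
\cC=[-\pi\beta,\pi\beta]+\{z:|z|\le r\}+\{z:|\Re z|\le\eta\Im z\}.
$$
We shall work in the simply connected domains
\begin{gather*}
\cD=\mathbb C\setminus\cC,\qquad \cE=\cD\cap\{\Re\varphi>0\},\\
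\cU=\{\Re\varphi>\pi\Re\beta+\eta|\Im\varphi|+6r\},
\end{gather*}
with $-\frac{3\pi}2<\arg\varphi<\frac\pi2$. On $\cC$ we have
$|\Re\varphi|\le\pi\Re\beta+\eta|\Im\varphi|+(2+\pi)r$, so $\pm\cU\subset\cD$.
The domain $\cD$ is invariant under translations in the directions
$\pm\eta-i$. The domain $\cE$ is invariant under translations to the right,
because $\cC$ is convex and contains the vertical ray above its lowest point
$-\pi\beta-ir$. In $\cD$, we have $|\varphi|>K$ and
\begin{equation}\label{bounds}
w=O(1),\quad |\sigma|\asymp|\varphi|^{-1/2},\quad
A=O(\varphi^{-2}),\quad F=O(\varphi^{-3/2}),
\end{equation}
with constants depending only on $\eta$.

\begin{theorem}\label{Tjump}
For each $\eta\in(0,1]$ there are $K$ and $C$ such that the following holds for
all $\beta$ in {\rm(\ref{beta})}. The function $y_3(x(\varphi))$ is holomorphic
in $\cD$, where $|p^{1/2}(y_3-y_0)|\le C|\varphi|^{-3/2}$. In $\cU$, the jump
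is the convergent series
\begin{equation}\label{jump}
y_1-y_3=p\sum_{k\ge1}U_k(\varphi)\bigl(S\sigma e^{-\varphi}\bigr)^k,\qquad
S=-\frac{i\sin\pi\alpha}{\sqrt\pi}=\frac{\sinh\pi\beta}{\sqrt\pi}.
\end{equation}
The functions $U_k$ are holomorphic in the larger domain $\cE$, where
$|U_k|\le C^k$ and
\begin{equation}\label{ck}
U_k=c_k(w)+O(\varphi^{-1}),\qquad c_k(w)=\frac{(iw+1)^k-(iw-1)^k}{2^k}.
\end{equation}
The constant in {\rm(\ref{ck})} depends only on $k$ and $\eta$.
\end{theorem}

\begin{proof}
The constants below do not depend on $\beta$, nor on $K$ once it is large
enough. A right inverse of $\partial_\varphi^2-1$ in $\cD$ is
$$
R\mapsto-\frac12\int_{(-\eta-i)\infty}^{\varphi}e^{s-\varphi}R(s)\,ds
-\frac12\int_{\varphi}^{(\eta-i)\infty}e^{\varphi-s}R(s)\,ds,
$$
where the paths are rays. The kernels decay exponentially, and
$|\varphi/s|\le1+|\varphi-s|$. Hence this operator is bounded on holomorphic
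functions with the norm $\sup_{\cD}|\varphi^{3/2}R|$. By (\ref{bounds}), for
large $K$ the contraction principle gives a solution $W_0=O(\varphi^{-3/2})$ of
(\ref{normal}).

The corresponding solution of P2 is $O(1/x)$ on the ray $\arg x=-\frac\pi3$.
Its difference $d$ from $y_3$ is $O(1/x)$ and satisfies
$d_{xx}=(x+O(x^{-2}))d$ on this ray. Nonzero solutions of this equation
oscillate with amplitude of order $|x|^{-1/4}$, so $d=0$. Thus
$y_3=y_0+p^{-1/2}W_0$ in $\cD$.

For $V=W-W_0$, equation (\ref{normal}) becomes
\begin{equation}\label{Veq}
V_{\varphi\varphi}-V=A_1V+A_2V^2+2\sigma^2V^3,
\end{equation}
where $A_1=O(\varphi^{-2})$ and $A_2=\sigma(3iw+O(\varphi^{-2}))$. The series
$V=\sum_{k\ge1}S^ke^{-k\varphi}W_k$ solves (\ref{Veq}) formally if
\begin{gather}
W_k(\varphi)=\delta_{k1}+\int_0^\infty e^{-ks}\sinh s\;R_k(\varphi+s)\,ds,
\label{Wk}\\
R_k=A_1W_k+A_2\sum_{j+l=k}W_jW_l+2\sigma^2\sum_{j+l+q=k}W_jW_lW_q.\nonumber
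\end{gather}
We solve these equations in $\cE$, where $|\varphi+s|^2\ge|\varphi|^2+s^2$, in
the norms $M_k=\sup_{\cE}|\varphi^{(k-1)/2}W_k|$. For $k=1$ the kernel is
bounded, and iteration gives $W_1=1+O(\varphi^{-1})$ and $M_1\le2$. For $k\ge2$
the kernel has integral $1/(k^2-1)$, so the term $A_1W_k$ defines an operator of
norm $O(K^{-2})$. Therefore (\ref{Wk}) is solvable, and
$$
M_k\le C_0\Bigl(\sum_{j+l=k}M_jM_l+\sum_{j+l+q=k}M_jM_lM_q\Bigr).
$$
The series $\sum M_k\xi^k$ is thus majorized by the analytic solution of
$M=2\xi+C_0(M^2+M^3)$, $M(0)=0$. Setting $U_k=\sigma^{1-k}W_k$, we get
$|U_k|\le C^k$.

The function $U=\sum c_k\xi^k=\xi/\bigl(1-iw\xi-\frac14(1+w^2)\xi^2\bigr)$
satisfies
$$
(\xi\partial_\xi)^2U-U=3iwU^2+2U^3 .
$$
Hence, if (\ref{ck}) holds for the indices less than $k$, then
$R_k=\sigma^{k-1}\bigl((k^2-1)c_k+O(\varphi^{-1})\bigr)$. The derivative of
$\sigma^{k-1}c_k(w)$ is $O(\varphi^{-(k+1)/2})$, so (\ref{Wk}) yields
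(\ref{ck}) for the index $k$.

In $\cU$ we have $|Se^{-\varphi}|\le e^{-6K}$. For large $K$, the series $V$
therefore converges to a solution of (\ref{Veq}). Let
$\alpha\notin\frac12+\mathbb Z$ be fixed and put $Z=p^{1/2}(y_1-y_3)-V$. As
$\varphi\to+\infty$, we have $Z_{\varphi\varphi}=(1+O(\varphi^{-2}))Z$, while
(\ref{IKjump}) and (\ref{xphi}) give $Z=o(e^{-\varphi})$. Hence $Z=0$, which is
(\ref{jump}). Finally, all the iterations converge uniformly, so the functions
$W_k$, $k\ge0$, are continuous in $\beta$. By (\ref{rot}), both sides of
(\ref{jump}) are continuous in $\beta$, and the identity extends to half-integer
$\alpha$.
\end{proof}

{\it Remark 1}. The factor $Se^{-\varphi}$ is small in the half-plane
$\Re\varphi>\pi|\Im\alpha|$, away from its edge. On the scale of large
$|\alpha|$, the domains $\cU$ exhaust this half-plane as $\eta\to0$.

\section{The moments of the jump and the coefficient asymptotics}

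Integrate $x^{3n}y_3\,dx$ over the lower semicircle from $\varphi=-L$ to
$\varphi=L$. The variable $x$ turns through the angle $\frac{2\pi}3$, and $x^3$
returns to its initial value. By (\ref{series}), the integral tends to
$\frac{2\pi i}3\alpha a_n$ as $L\to\infty$. Now take $\varphi_0\in\cU$ and a path
$\Lambda\subset\cD$ from $-\varphi_0$ to $\varphi_0$. Deform the semicircle into
$\Lambda$ and two symmetric tails in $\pm\cU$. By (\ref{rot}), the tails
together contribute $\int_{\varphi_0}^Lx^{3n}(y_3-y_1)\,dx$. Using (\ref{jump})
and (\ref{xphi}), we arrive at the exact formula
\begin{equation}\label{moment}
\frac{2\pi}3\beta a_n=\sum_{k\ge1}I_k-\int_\Lambda x^{3n}y_3\,dx,
\end{equation}
where, with $b=\beta/n$ and $\omega_0=\varphi_0/\beta$,
\begin{equation}\label{Ik}
I_k=\beta X^n\Bigl(\frac{1-e^{-2\pi\beta}}{2\sqrt\pi}\Bigr)^k
\int_{\omega_0}^{\infty}e^{n(f(\omega)-kb(\omega-\pi))}\sigma^kU_k\,d\omega .
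\end{equation}
In each $I_k$ separately, the path may be deformed within $\beta^{-1}\cE$.

\subsection{The saddle points}

For $b\in\cB$, let $\omega_b\in Q$ be the solution of $f'(\omega)=b$ given by
Lemma~\ref{Lphase}, and let $w_b=w(\omega_b)$. In other words, $w_b$ is the
continuous root in $\cB$ of the cubic equation
\begin{equation}\label{cubic}
3w(1+w^2)=b(2+3w^2),\qquad w_b\sim\tfrac23b\quad\text{as }b\to0.
\end{equation}
The critical value of the exponent is
\begin{equation}\label{G}
G(b)=f(\omega_b)-b(\omega_b-\pi)
=\log\frac{2+3w_b^2}{3b^2}-2+b\,(\pi-2\arctan w_b).
\end{equation}
Since $G'(b)=\pi-\omega_b$, we have $\partial_{b_2}\Re G=\Im\omega_b<0$ for
$0<b_2<m(b_1)$. On the bottom of $\cB$, the function $G$ is decreasing, and it
is positive because $f$ is concave on $[\pi,\infty)$. Also, $\Re G\to+\infty$ as
$b\to0$. On the top of $\cB$, Lemma~\ref{Lphase}\,ii) gives
$$
\Re G=\Re f(\omega_b)+(\pi-\omega_b)\Re f'(\omega_b)<\Re f(\pi)=0 .
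$$
Hence there is a continuous function $\kappa$, $0<\kappa<m$, such that
\begin{equation}\label{D}
D:=\{b\in\cB:\Re G(b)>0\}=\{b\in\cB: b_2<\kappa(b_1)\}.
\end{equation}
Define $g=\Re G$ in $D$ and $g=0$ in the rest of the first quadrant. Extended
symmetrically about both axes, $g$ is continuous in $\mathbb C\setminus\{0\}$.

Put $\tau_c=\kappa(0)$. With $b=i\tau$ and $w_b=iu$, this number is determined by
\begin{equation}\label{tauc}
\tau=\frac{3u(1-u^2)}{2-3u^2},\qquad
\frac{2-3u^2}{3\tau^2}\Bigl(\frac{1+u}{1-u}\Bigr)^{\tau}=e^2 .
\end{equation}
Substitution of $u=0.2$ and $u=0.205$ shows that $0.306<\tau_c<0.315$.

As $b\to\infty$ in $\cB$, we have $w_b^{-1}=b^{-1}+\frac13b^{-3}+\cdots$ and
$\omega_b-\pi=\frac4{15}w_b^{-5}-\frac8{21}w_b^{-7}+\cdots$. Integrating $G'$,
we obtain
\begin{equation}\label{Ginf}
G(b)=\frac1{15b^4}+\frac2{189b^6}+O(b^{-8}).
\end{equation}
On the top of $\cB$, $\arg w_b>\frac\pi5$ by (\ref{argY}). It follows that,
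outside a large disc, the sector $0\le\arg b\le\frac\pi7$ is contained in $\cB$.
By (\ref{D}) and (\ref{Ginf}), this sector contains all large points of $D$.

Let $h_b(\omega)=\Re\bigl(f(\omega)-b(\omega-\pi)\bigr)$. Put $Q_0=(\pi,\infty)$,
and $Q_\theta=Q\cap\{\Im\omega<0\}$ for $0<\theta\le\frac\pi2$.

\begin{lemma}\label{Lpath}
Let $b\ne0$, $\theta=\arg b\in[0,\frac\pi2]$ and $\delta>0$. There is a path
which starts at $\pi$, then stays in $Q_\theta$, and eventually follows the ray
$\arg\omega=-\theta$, with the following property. If $b\in D$, the path crosses
$\omega_b$ in the direction of steepest descent, and $h_b<h_b(\omega_b)=g(b)$ at
all its other points. If $b\notin D$, then $h_b\le\delta$ on the path.
\end{lemma}

\begin{proof}
For $\theta=0$, take the real axis. Let $b\in D$ and $\theta=\frac\pi2$. Then
$h_b\le0$ on $[0,\pi]$, and $h_b$ is strictly concave on the negative imaginary
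axis. Take the union of these two lines, pushed slightly off $[0,\pi)$.

Let $b\in D$ and $b_1,b_2>0$. Consider the components of the set
$\{\omega\in Q:h_b<g(b)\}$. Since $h_b\to-\infty$ at infinity in $Q$, exactly one
of them is unbounded. A bounded component contains a local minimum of $h_b$,
which must lie on $\partial Q$. The inward derivative of $h_b$ equals $-b_2$ on
$(\pi,\infty)$ and $-b_1$ on the imaginary axis, so the minimum lies on
$[0,\pi]$. There $h_b$ is convex, and $h_b(\pi)=0<g(b)$. Thus every bounded
component contains $\pi$, and there are at most two components.

The two valleys at the simple saddle $\omega_b$ belong to different components.
Otherwise a closed curve on which $h_b\le g(b)$ would enclose a point where
$h_b>g(b)$, contrary to the maximum principle. Hence one valley leads to $\pi$
and the other to infinity, which gives the path.

If $b\notin D$, choose $b'=b_1+ib_2'\in D$ with $0<b_2'<b_2$ and $g(b')<\delta$.
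In $Q$ we have $h_b-h_{b'}=(b_2-b_2')\Im\omega\le0$. So we may take the path for
$b'$, joined to the ray $\arg\omega=-\theta$ by a distant circular arc.
\end{proof}

\subsection{Asymptotics for $\alpha=O(n)$}

Introduce the amplitudes
\begin{equation}\label{Tk}
T_k(w)=\frac{3c_k(w)}{k}\Bigl(\frac2{\pi\Delta}\Bigr)^{1/2}
\Bigl(\frac{k(2+3w^2)}{24\pi}\Bigr)^{k/2}.
\end{equation}
Since $\Re w^2>-\frac37$, neither $2+3w^2$ nor $\Delta=3(w^2+\frac12)^2+\frac54$
belongs to $(-\infty,0]$, and we use the principal values of the roots.

\begin{theorem}\label{Tmain}
Let $\varepsilon>0$, $\alpha=i\beta$ and $\beta=nb$. As $n\to\infty$,
\begin{equation}\label{main}
\begin{split}
\frac{\beta\,a_n(\alpha)}{(27\beta^2/2)^n}
={}&\sum_{k:\ g(kb)>\varepsilon}
\frac{(1-e^{-2\pi\beta})^k}{n^{(k-1)/2}}\;e^{nG(kb)}
\bigl(T_k(w_{kb})+O(n^{-1})\bigr)\\
&+O(e^{\varepsilon n}),
\end{split}
\end{equation}
uniformly for $b$ in compact subsets of $\{b\ne0:\ 0\le\arg b\le\frac\pi2\}$.
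The sum is finite.
\end{theorem}

\begin{proof}
It suffices to consider $b$ near a fixed point $b_*$ of the quadrant. Put
$\theta=\arg b_*$ and $\delta=\varepsilon/3$.

We first choose the contours. We have $g(b)\to0$ at infinity and
$\Re f\le\delta+C_\delta|\omega-\pi|$. Hence there is $J$ such that, for all
$k>J$ and $b$ near $b_*$,
\begin{equation}\label{tail}
g(kb)<\delta,\qquad h_{kb}(\pi+te^{-i\theta})\le\delta-t\quad(t\ge0).
\end{equation}
For $k\le J$, let $\gamma_k$ be the path of Lemma~\ref{Lpath} for $kb_*$. Choose
$\rho\in(0,1)$ so small that $\Re f\le\delta$ within the distance $\rho$ from
$[-\pi,\pi]$, and $h_{kb}\le\delta$ in the disc $|\omega-\pi|\le\rho$ for
$k\le J$. We also require that no $\gamma_k$ meet this disc at or after its
saddle point.

Put $\omega_0=\pi+\rho e^{-i\theta}$. Replace the part of $\gamma_k$ before its
last exit from the disc by an arc of the boundary circle, starting at $\omega_0$
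and lying in $Q_\theta$. For $k>J$, use the ray in (\ref{tail}) with $t\ge\rho$.
Let $\beta^{-1}\Lambda$ run counterclockwise from $-\omega_0$ to $\omega_0$ at
the distance $\rho$ from $[-\pi,\pi]$.

Next we choose $\eta$. If $\eta$ is small, $n$ is large compared with $K(\eta)$,
and $b$ is close to $b_*$, then $|\beta|^{-1}\cC$ is close on compact sets to
$e^{i\theta}[-\pi,\pi]+i[0,\infty)$. This set does not meet our contours rotated
by $e^{i\theta}$. Moreover, $e^{i\theta}Q_\theta$ lies in the open right
half-plane, and the rotated infinite rays are horizontal. So we can fix $\eta$
such that, for large $n$ and $b$ near $b_*$, we have $\Lambda\subset\cD$ and
$\beta\gamma_k\subset\cE$, and the ray used for $k>J$ lies in $\beta^{-1}\cU$.
Formula (\ref{moment}) then holds with these contours.

The ratio $y_3/p$ is bounded in $\cD$, so the integral over $\Lambda$ is
$O(n|X|^ne^{\delta n})$. The same bound holds for $\sum_{k>J}I_k$, by
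(\ref{tail}) and the estimate $|\sigma^kU_k|\le(C'n^{-1/2})^k$. If $k\le J$ and
$g(kb_*)\le\delta$, then near $b_*$ we have $g(kb)<\varepsilon$, and
$h_{kb}\le2\delta$ on $\gamma_k$ with linear decay at infinity. Thus
$I_k=O(n|X|^ne^{2\delta n})$.

For the remaining $k$, the maximum of $h_{kb_*}$ on $\gamma_k$ is attained only
at a simple saddle. For $b$ near $b_*$, a small local deformation makes the path
pass through $\omega_{kb}$, and the saddle point method applies uniformly in
$b$. At $\omega_{kb}$, with $w=w_{kb}$, equations (\ref{fprime}) and
(\ref{param}) give
$$
\sigma^2=\frac{k(2+3w^2)}{6n},\qquad
\beta\sqrt{\frac{2\pi}{-nf''}}=\frac{2}{k}\sqrt{\frac{2\pi n}{\Delta}} .
$$
Together with (\ref{ck}), this shows that $\frac3{2\pi}X^{-n}I_k$ is the $k$th
term of (\ref{main}), up to the signs of the roots. The root $\sqrt n\,\sigma$ is
continuous in $b$. The sign of the Gaussian factor is the one occurring in
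$\int_\pi^\infty e^{n(f-kb(\omega-\pi))}d\omega$. This integral is independent
of the path and continuous in $b$, so that sign is locally constant. Both roots
are positive for $b>0$, and $D$ is connected, so they take the principal values.
Finally, the terms with $g(kb)\le\varepsilon$ are absorbed in the remainder.
\end{proof}

The first term of (\ref{main}) dominates on the set
$$
D_1=\{0\}\cup\{b\in D:\ g(b)>g(kb)\text{ for all }k\ge2\}.
$$
This set is open in the closed quadrant; near the origin this follows from
$g(b)=-2\log|b|+{\rm const}+o(1)$. It contains $[0,\infty)$ and $i[0,\tau_c)$,
because $\Re G$ decreases along both axes.

\begin{theorem}\label{Tone}
For each compact subset of $D_1$ there is $c>0$ such that, uniformly for
$b=\beta/n$ in this subset, with $w=w_b$,
\begin{equation}\label{one}
\begin{split}
\alpha a_n(\alpha)={}&\frac{\sqrt3}{\pi}\Bigl(\frac{3n}e\Bigr)^{2n}
\Bigl(1+\frac32w^2\Bigr)^ne^{-2\beta\arctan w}
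\Bigl(\frac{2+3w^2}{2+3w^2+3w^4}\Bigr)^{1/2}\\
&\times\Bigl[\sin\pi\alpha\,\bigl(1+O(n^{-1})\bigr)+O(e^{-cn})\Bigr].
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Away from $b=0$, this follows from (\ref{main}), (\ref{G}) and the inequality
$e^{\pi|\Im\alpha|}\le2|\sin\pi\alpha|+1$.

For small $|b|$ and large $n$, take $\eta=1$ and $\varphi_0=n/2$ in
(\ref{moment}), and let $\Lambda$ be the lower semicircle. For
$|\varphi|\ge n/2$ we have $x^3=\frac94\varphi^2(1+O(\beta^2/\varphi^2))$. Hence
the integral over $\Lambda$ is $O(n(4n/5)^{2n})$. This is exponentially smaller
than the first line of (\ref{one}), which is of order $(3n/e)^{2n}e^{O(nb^2)}$.
For $\varphi\in\cU$ with $\Re\varphi\ge n/2$, equation (\ref{jump}) gives
$$
(y_1-y_3)\,dx=S\sigma e^{-\varphi}\bigl(1+O(n^{-1})\bigr)\,d\varphi .
$$
With $\varphi=nt$, the exponent in the remaining integral is, up to a constant,
$n(2\log t-t+O(b^2/t^2))$. The perturbation is analytic and small, so the saddle
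near $t=2$ dominates uniformly in $b$. Its contribution was computed in the
previous proof.
\end{proof}

Formula (\ref{one}) covers imaginary $\alpha$ with $|\alpha|\le Cn$, real
$\alpha$ with $|\alpha|\le(\tau_c-\varepsilon)n$, and all complex $\alpha$ with
$|\alpha|/n$ small enough. For real $\alpha$, let $u$ be defined by the first
equation of (\ref{tauc}) with $\tau=|\alpha|/n$. Then
$$
\Bigl(1+\frac32w^2\Bigr)^ne^{-2\beta\arctan w}
=\Bigl(1-\frac32u^2\Bigr)^n\Bigl(\frac{1+u}{1-u}\Bigr)^{|\alpha|}.
$$
For small $\alpha/n$, the same factor equals
$\exp\bigl(\frac{2\alpha^2}{3n}+O(\alpha^4/n^3)\bigr)$. By Stirling's formula,
the leading term of (\ref{IKcoef}) therefore remains correct for
$\alpha=o(\sqrt n)$, away from the integers, and this range is sharp.

The first term does not dominate everywhere in the set where the sum in
(\ref{main}) is nonempty.

\begin{theorem}\label{Tcascade}
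Let $k\ge1$ and let $R$ be large enough. Uniformly in a neighborhood of the
point
\begin{equation}\label{bk}
b=\Bigl(Re^{i\pi/4}+\frac5{42k^2}\Bigr)^{1/2},
\end{equation}
we have $T_k(w_{kb})\ne0$ and
$$
\beta a_n(\alpha)=\Bigl(\frac{27\beta^2}2\Bigr)^n n^{(1-k)/2}\,T_k(w_{kb})\,
e^{nG(kb)}\bigl(1+O(n^{-1})\bigr).
$$
\end{theorem}

\begin{proof}
At the point (\ref{bk}), all the multiples $jb$ belong to $\cB$. By
(\ref{Ginf}),
$$
R^3\Re G(jb)=\frac{\sqrt2}{189}\Bigl(\frac3{2k^2j^4}-\frac1{j^6}\Bigr)+O(R^{-1}),
$$
uniformly in $j\ge1$. The function $\frac32k^{-2}s^2-s^3$ attains its maximum
on $s\ge0$ only at $s=k^{-2}$, and this maximum is positive. Thus
$g(kb)>\sup_{j\ne k}g(jb)$ for large $R$, and the inequality persists in a
neighborhood. The equation $c_k(w)=0$ forces $|iw+1|=|iw-1|$, so it has only
real roots, whereas $w_{kb}$ is not real. It remains to apply (\ref{main}).
\end{proof}

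{\it Remark 2}. For $k\ge2$ we have $\Re G(b)<0<\Re G(kb)$ at the point
(\ref{bk}). There the one-instanton term does not even give the correct
exponential order of $a_n$.

\subsection{The zeros of the coefficients}

Define
$$
H(b)=\max_{k\ge1}g(kb),\qquad P(\tau)=\log\frac{27|\tau|^2}2+H(i\tau).
$$
The function $P$ extends continuously to $\tau=0$. Let $\nu_n$ be the
probability measure which puts the mass $\frac1{2n}$ at $\alpha/n$ for each zero
$\alpha$ of $a_n$, counted with multiplicity.

\begin{theorem}\label{Tzeros}
As $n\to\infty$,
\begin{equation}\label{rate}
\frac1n\log\bigl|n^{-2n}a_n(n\tau)\bigr|\to P(\tau)\quad\text{in }
L^1_{\rm loc}(\mathbb C),
\end{equation}
and $\nu_n$ converges weakly to the probability measure
$\nu=\frac1{4\pi}\nabla^2P$. The proportion of real zeros of $a_n$ tends to
$\tau_c$. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, each
nonzero integer of modulus at most $(\tau_c-\varepsilon)n$ lies within $e^{-cn}$
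of a real zero.
\end{theorem}

\begin{proof}
We use the compactness argument customary for zeros of sums of competing
exponentials, cf.\ \cite{So}. An extra step is needed on the set $H=0$, where
(\ref{main}) gives only an upper bound.

The ratio $q_n=a_n(inb)/X^n$ is a polynomial in $z=b^{-2}$. The top coefficients
in (\ref{rec}) obey the Fuss--Catalan recursion, so
$q_n(0)=(\frac4{27})^n\frac1{2n+1}\binom{3n}n$. Hence the subharmonic functions
$v_n=\frac1n\log|q_n|$ satisfy $v_n(0)\to0$. Regard $H$ as a function of $z$. By
(\ref{main}), $\limsup v_n\le H$ locally uniformly for $z\ne0$. By the maximum
principle, the $v_n$ are also uniformly bounded above near $z=0$. According to
\cite[Theorem 4.1.9]{H}, every subsequence of such a sequence has a further
subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$, and
along it $\limsup v_n\le v$ pointwise. Thus $v\le H$ for $z\ne0$, and
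$v(0)\ge0$. We claim that $v=H$.

For $j\ne k$, the function $\Re G(jb)-\Re G(kb)$ is harmonic in the connected set
$j^{-1}D\cap k^{-1}D$ and does not vanish for $b>0$. Its zero set therefore has
measure zero. So at almost every point with $H>0$, a single term dominates in
(\ref{main}), and its amplitude is not zero. It follows that $v=H$ on the open
set $\{H>0\}$. By upper semicontinuity, $v=H$ on its boundary as well.

Let $\Omega$ be the interior of $\{H=0\}$. By (\ref{D}), it corresponds in the
upper half of the $b$-plane to the interior of the set
$b_2\ge\sup_k\kappa(k|b_1|)/k$. Since $\kappa(s)\le C+s$, this supremum is
locally bounded, and $\Omega$ is connected. As $\arg b\le\frac\pi7$ for large
$b\in D$, the set $\Omega$ contains a half-disc $\{|z|\le r_0,\ \Re z<0\}$.

Suppose that $v\not\equiv0$ in $\Omega$. Then $v<0$ throughout $\Omega$ by the
maximum principle. Comparison in the half-disc with the harmonic measure of a
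closed subarc of its circular boundary gives $v\le-c_1|\Re z|$ for small $z$ with
$\Re z<0$, where $c_1>0$. On the other hand, $v\le H\le C|z|^2$ for all small
$z\ne0$, by (\ref{Ginf}). The mean of $v$ over a small circle $|z|=s$ is then at
most $-c_1s/\pi+Cs^2<0$. This contradicts $v(0)\ge0$ and proves the claim.

We have obtained (\ref{rate}) away from $\tau=0$. The same compactness theorem in
the variable $\tau$ extends it to the whole plane. Applying the Laplacian, we get
$\nu_n\to\nu$. The measure $\nu$ has no atoms because $P$ is continuous, and its
mass is one because $P=2\log|\tau|+O(1)$ at infinity.

By (\ref{one}), with $c$ decreased if necessary, $a_n$ changes sign between
$l-e^{-cn}$ and $l+e^{-cn}$ for every integer $l$ with
$1\le|l|\le(\tau_c-\varepsilon)n$. In particular,
$\liminf\nu_n(\mathbb R)\ge\tau_c$. To prove the opposite bound, we compute
$\nu(\mathbb R)$. Near a real point with $|\tau|>\tau_c$, the function
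$H(i\tau)$ vanishes. Near a real point with $0<|\tau|<\tau_c$, we have $H=g$,
and $\partial_{b_1}g=\Re(\pi-\omega_b)=\pi$ at $b_1=+0$. The normal derivative of
$P$ thus jumps by $2\pi$, so $\nu$ has the density $\frac12$ on
$(-\tau_c,\tau_c)$. Therefore $\limsup\nu_n(\mathbb R)\le\nu(\mathbb R)=\tau_c$.
\end{proof}

\end{document}
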